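# Branching random walks in random environment: the shape theorem without uniform ellipticity, and sharp hitting-time tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets and Popov proved a shape theorem for recurrent branching random walks in a uniformly elliptic i.i.d. environment on $\mathbb Z^d$. We remove uniform ellipticity. For $d\ge2$, the visited set has a deterministic limit shape, up to holes of negligible volume, with no moment assumption at all. The full shape theorem holds under a logarithmic moment condition, which is also necessary when the mean offspring number is bounded. For uniformly elliptic environments with traps, under the hypotheses stated below, we also obtain sharp asymptotics for the annealed and quenched tails of hitting times. A single constant governs both.

## 1. Introduction

### 1.1 The model

We use the model of [CP1]. Fix a finite set $\mathfrak A\subset\mathbb Z^d$ containing the unit vectors $\pm e_i$. Let $\mathcal V$ be the set of $v\in\mathbb Z_+^{\mathfrak A}$ with $\sum_a v_a\ge1$. The environment $\omega=(\omega_x)_{x\in\mathbb Z^d}$ consists of i.i.d. probability measures on $\mathcal V$ with common law $Q$. At each step, each particle at $x$ independently draws $v$ from $\omega_x$ and is replaced by $v_a$ particles at $x+a$, for $a\in\mathfrak A$.

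Write $\mathbb P$ for the law of $\omega$, $P^x_\omega$ for the law of the process started from one particle at $x$, and $\mathbf P=\mathbb E P^0_\omega$. Let $\eta_n(y)$ be the number of particles at $y$ at time $n$, and put
$$T_y=\inf\{n:\eta_n(y)\ge1\},\qquad \tilde T_y=\inf\{n:\eta_m(y)\ge1\text{ for all }m\ge n\},$$
$$\tilde B_n=\{y:\tilde T_y\le n\}\ \subset\ \bar B_n=\{y:\eta_n(y)\ge1\}\ \subset\ B_n=\{y:T_y\le n\}.$$
Let $|\cdot|$ be the Euclidean norm, $L=\max_{a\in\mathfrak A}\|a\|_\infty$ and $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$. Set $q_x(a)=\omega_x(v_a\ge1)$. For a law $\sigma$ on $\mathcal V$, let $b(\sigma)$ be the probability of at least two children. The conditions of [CP1] are:

- **(B)** $Q(b>0)>0$.
- **(E)** $q_0(\pm e_i)>0$ a.s. for all $i$.
- **(UE)** $q_0(\pm e_i)\ge\varepsilon_0$ a.s. for all $i$, for some $\varepsilon_0>0$.
- **(A)** $\mathbb P(q_0(a)>0)>0$ for some $a\in\mathfrak A$ with $\|a\|_1$ even.

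**Throughout we assume (B), (E) and recurrence.** By the dichotomy of [CP1], recurrence means that for a.e. $\omega$, from every starting point, every site is a.s. visited infinitely often.

### 1.2 Previous results

Under (UE), Comets and Popov [CP1] proved that there is a deterministic compact convex set $B$, with $0$ in its interior, such that $\mathbf P$-a.s., for every $\varepsilon\in(0,1)$,
$$(1-\varepsilon)nB\cap\mathbb Z^d\subset B_n\subset(1+\varepsilon)nB\quad\text{for all large }n.\tag{1}$$
Under (A), the same holds for $\bar B_n$ and $\tilde B_n$. In [CP2] they treated the transient case, finitely dependent environments and local growth rates, assuming (UE) and bounded mean offspring. They wrote there that they believe most of those results fail in general under (E) alone. The recurrence classification was completed by Müller [Mü].

For hitting times, [CP1] bounds $\mathbf P(T_y>n)$ above, and below when traps are present, by expressions $\exp(-c\log^dn)$. It leaves the quenched decay in $d\ge2$ open. Gantert, Popov and Vachkovskaia [GPV] obtained quenched upper and lower bounds of the form $\exp(-c'ne^{-c(\log n)^{1/d}})$. In both cases the constants $c$ in the upper and lower bounds are not matched. The finer results of [GPV, J], for walks with killing, are one-dimensional.

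### 1.3 New results

Define the cost of the cheapest step into the origin:
$$Y=\min_{a\in\mathfrak A\setminus\{0\}}\log\frac1{q_{-a}(a)}.$$

**Theorem 1.** *Let $d\ge2$. There is a deterministic compact convex set $B$, with $0$ in its interior, such that:*

*(a) $\mathbf P$-a.s., $B_n\subset(1+\varepsilon)nB$ for every $\varepsilon>0$ and all large $n$, and only $o(n^d)$ sites of $nB$ lie outside $B_n$.*

*(b) If $\mathbb EY^d<\infty$, then (1) holds $\mathbf P$-a.s.*

*(c) If $\mathbb EY^d=\infty$ and the mean offspring number is bounded, then $\limsup_{|y|\to\infty}T_y/|y|=\infty$ a.s. Thus (1) fails for every set with $0$ in its interior.*

*Under (A), parts (a) and (b) also hold for $\bar B_n$ and $\tilde B_n$.*

*For $d=1$, the conclusions of (b) hold if $\mathbb E\log(1/q_0(\pm1))<\infty$. This condition is necessary if $L=1$ and the mean offspring number is bounded.*

Parts (a) and (b) require no offspring moments. Since $Y$ is a minimum of at least $2d$ independent variables, the hypothesis of (b) already holds if $\mathbb E\sqrt{\log(1/q_0(\pm e_i))}<\infty$ for all $i$.

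Both (b) and (c) occur. Let a site, with probability $1/2$, send one child to each neighbour. Otherwise let it have a single child, which moves to each neighbour with probability $e^{-\xi}/(2d)$ and stays put with the remaining probability, where $\mathbb P(\xi>s)=s^{-\beta}$ for $s\ge1$. This model is recurrent by the sufficient condition in [CP1]. For $d\ge2$, (1) holds exactly when $\beta>1/2$.

For the second theorem, let $\mathcal G=\{b=0\}$. Identify $\sigma\in\mathcal G$ with a probability vector on $\mathfrak A$, with drift $\Delta_\sigma=\sum_aa\,\sigma(a)$. Consider the conditions:

- **(N)** $Q(\sigma\in\mathcal G:\ p\cdot\Delta_\sigma<0)>0$ for every $p\ne0$.
- **(G)** $Q(0<b<b_0)=0$ for some $b_0>0$.
- **(S)** A.s., for each unit vector $e$, $\omega_0$ gives probability at least $\varepsilon_0$ to having exactly one child, displaced by $e$.

Condition (G) holds for every finitely supported $Q$. Under (G), condition (N) is the hypothesis of the lower bound in [CP1]. Condition (S) lets a particle reach a distant trap without branching.

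**Theorem 2.** *Let $d\ge2$ and assume (UE), (N) and (G). There is $\kappa=\kappa(Q)\in(0,\infty)$ such that, for every $y\neq0$,*
$$\mathbf P(T_y>n)=\exp\{-(\kappa+o(1))\log^dn\}.$$
*If (S) also holds, then for a.e. $\omega$,*
$$P^0_\omega(T_y>n)=\exp\Big\{-n\exp\Big[-(1+o(1))\Big(\frac{d\log n}{\kappa}\Big)^{1/d}\Big]\Big\}.$$

To my knowledge both theorems are new. The constant $\kappa$ is identified as a large-deviation rate in Proposition 8; no closed formula is claimed. The transient case is not treated.

**Sources of ideas.** Seeds come from [CP1]. The metric in Section 2 is akin to Zerner's travel costs [Z]. The form of the moment condition and the regularisation in Section 3 follow Cox and Durrett [CD]; see also [AP, CT, Mo]. The idea of proving that a volume-order rate exists by dilating an environment is due to Basu, Ganguly and Sly [BGS]; see also [V]. The first-passage constructions use monotonicity in the edge weights, which transition probabilities lack. We instead glue environments by taking minima of supersolutions, using a variant of the inf-convolution from viscosity theory.

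Constants $c,C$ may change from line to line.

## 2. Hitting times are close to a stationary metric

In this section $d\ge1$. Put $\pi_s(x,y)=P^x_\omega(\eta_s(y)\ge1)$. By the branching property,
$$\pi_{s+t}(x,z)\ge\pi_s(x,y)\,\pi_t(y,z).\tag{2}$$

**Lemma 3.** *There are an even integer $k$, an integer $M_0$, and $\gamma>1$, $\theta>0$ with the following properties. Call $x$ a seed if $E^x_\omega[\eta_k(x)\wedge M_0]\ge\gamma$. Then $\mathbb P(0\text{ is a seed})>0$, and every seed $x$ satisfies*
$$P^x_\omega\big(\eta_{jk}(x)\ge\gamma^j/2\big)\ge\theta\quad\text{for each }j,\qquad P^x_\omega\big(\liminf_j\gamma^{-j}\eta_{jk}(x)>0\big)\ge\theta.$$

*Proof.* Take a typical $\omega$ with $b(\omega_0)>0$. For $j\ge1$, let $f_j$ be the mean number of particles at $0$ at time $j$ having no ancestor at $0$ at times $1,\dots,j-1$. By recurrence, each child of the initial particle has a descendant (possibly itself) at $0$. Hence $\sum_jf_j>1$.

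With $m_j=E^0_\omega\eta_j(0)$, we have $\sum_{j\ge0}m_js^j=\sum_{i\ge0}(\sum_jf_js^j)^i$, which is infinite for some $s<1$. So $m_j>1$ for some $j$, and $m_{2j}\ge m_j^2>1$. Monotone convergence and countable additivity now give $k$, $M_0$ and $\gamma$.

At a seed, $(\eta_{jk}(x))_j$ dominates a Galton–Watson process with offspring at most $M_0$ and mean at least $\gamma$. Its normalised martingale has second moments at most $1+M_0^2/(\gamma^2-\gamma)$. Apply the Paley–Zygmund inequality to the martingale and to its limit. ∎

Whether $x$ is a seed depends only on $\omega$ in $x+\Lambda_{kL}$. In particular, seeds exist a.s. Set $K=2k/\log\gamma$.

**Lemma 4.** *$\mathbf P$-a.s., $\eta_m(0)\ge e^{m/K}$ for all large $m$ of at least one parity. Under (A), this holds for all large $m$.*

*Proof.* Fix a typical $\omega$ and a seed $z$. Consider the event that $\liminf_j\gamma^{-j}\eta_{s+jk}(z)>0$ for some $s$. Its conditional probability given the past is at least $\theta$ whenever $z$ is occupied. By recurrence and Lévy's zero–one law, it has probability one.

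Fix $r$ with $\pi=\pi_r(z,0)>0$. Given the past at time $n$, $\eta_{n+r}(0)$ dominates a binomial variable with parameters $\eta_n(z)$ and $\pi$. By Chernoff's bound and Borel–Cantelli, a.s. $\eta_{n+r}(0)\ge\pi\eta_n(z)/2$ for all large $n$ with $\eta_n(z)\ge n$.

By (E), every $r\in\|z\|_1+2\mathbb Z_+$ is admissible. Under (A), every large $r$ is admissible, by a detour through a site that allows an even jump. Use one admissible $r$ from each available residue class modulo $k$, and note that $\gamma^j=e^{2jk/K}$. ∎

Define a function of the environment alone:
$$\tau(x,y)=\min_{s\in\mathbb Z_+}\Big(s+K\log\frac1{\pi_s(x,y)}\Big).$$
It is finite and translation covariant, and by (2) it satisfies the triangle inequality. Moreover,
$$\tau(x,y)\ge\|y-x\|_\infty/L,\qquad \tau(x,x+a)\le t_x(a):=1+K\log(1/q_x(a)).\tag{3}$$

**Proposition 5.** *$\mathbf P$-a.s., $|T_y-\tau(0,y)|\le C\log|y|$ for all but finitely many $y$. Under (A), the same holds for $\tilde T_y$, and every $\tilde T_y$ is finite.*

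*Proof.* By definition, $\pi_s(0,y)\le e^{-(\tau(0,y)-s)/K}$. Summing over $s$ gives
$$P^0_\omega\big(T_y\le\tau(0,y)-K(d+1)\log|y|\big)\le C|y|^{-d-1}.$$
Borel–Cantelli gives the lower bound.

For $y\ne0$, let $s$ attain the minimum in $\tau(0,y)$. For every $m$,
$$P^0_\omega\big(\eta_m(0)\ge e^{m/K},\ \eta_{m+s}(y)=0\big)\le\exp\big(-e^{m/K}\pi_s(0,y)\big).$$
The sum over all $m$ with $m+s\ge\tau(0,y)+K\log|y|$ is at most $\sum_{i\ge0}\exp(-|y|e^{i/K})\le Ce^{-|y|}$. This is summable in $y$, so a.s. only finitely many of these events occur. Each such $m$ is at least $K\log|y|$, so Lemma 4 gives the remaining claims. ∎

## 3. Proof of Theorem 1

Let $d\ge2$. Call $x$ *open* if $t_x(\pm e_i)\le t_*$ for all $i$, and *closed* otherwise. Sites are independent. By (E), we can fix $t_*$ so that $\varrho=\mathbb P(0\text{ is closed})$ is as small as needed.

Let $\mathcal C$ be the set of sites in infinite nearest-neighbour open clusters. Let $\mathcal H(y)$ be the component of $y$ in $\mathbb Z^d\setminus\mathcal C$, where sites at sup-distance at most $L$ are adjacent. It is empty if $y\in\mathcal C$. Let $N_y$ be the least integer $N\ge L$ with $\mathcal H(y)+\Lambda_L\subset y+\Lambda_N$.

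We use two facts due to Deuschel–Pisztora and Kesten, both proved in [T]. Here $*$-adjacent means at sup-distance one.

- If $F$ is finite and connected, its neighbours in the infinite component of $\mathbb Z^d\setminus F$ form a $*$-connected set.
- If $F$ is finite and $*$-connected, its $*$-neighbours in the infinite component of $\mathbb Z^d\setminus F$ form a connected set.

Recall also that at most $C^m$ $*$-connected sets of size $m$ contain a given site.

**Lemma 6.** *For small $\varrho$, $\mathbb P(N_0>s)\le Ce^{-cs}$, and*
$$\mathbb P\big(x,y\in\mathcal C,\ \tau(x,y)>s\big)\le Ce^{-cs}\quad\text{for }s\ge C|x-y|.$$

*Proof.* For small $\varrho$, closed $*$-clusters are finite. By the first fact, every site outside $\mathcal C$ lies in the bounding box of a closed $*$-cluster.

Suppose $\mathcal H(0)$ reaches sup-distance $s$. Following a path in $\mathcal H(0)$ and erasing loops, we find distinct closed $*$-clusters $F_1,\dots,F_j$ such that the first bounding box contains $0$, consecutive boxes are within distance $L$, and $m=\sum|F_i|\ge s/(L+1)$. There are at most $C^m$ such chains of total size $m$: there are at most $2^m$ choices of sizes, and at most $C^{|F_i|+|F_{i+1}|}$ choices of $F_{i+1}$ given $F_i$. Each chain is closed with probability $\varrho^m$. This proves the first bound.

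For $x,y\in\mathcal C$, fix a shortest lattice path from $x$ to $y$. Let $G$ be its union with the closed $*$-clusters that it meets. By the second fact we can reroute the path around each such cluster, obtaining an open path inside $G+\Lambda_1$. Hence $\tau(x,y)\le3^dt_*|G|$. If $m\ge2(\|x-y\|_1+1)$, then $\mathbb P(|G|=m)\le C^m\varrho^{m/2}$. This proves the second bound. ∎

The set $\mathcal C\cap(y+\Lambda_{N_y})$ is nonempty. Let $y^*$ minimise $\tau(\cdot,y)$ on it, with ties broken lexicographically, and put $R_y=\tau(y^*,y)<\infty$. If $y\in\mathcal C$, then $y^*=y$.

**Lemma 7.** *If $\mathbb EY^d<\infty$, then $\mathbb ER_0^d<\infty$.*

*Proof.* Put $\mathfrak A'=\mathfrak A\setminus\{0\}$. We first claim that for every finite nonempty $S\subset\mathbb Z^d$ there are *distinct* sites $x_a\notin S$, $a\in\mathfrak A'$, with $x_a+a\in S$.

Finite nonempty subsets of $\mathbb Z^d$ satisfy $|S+S'|\ge|S|+|S'|-1$. So for every $I\subset\mathfrak A'$,
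$$\Big|\bigcup_{a\in I}(S-a)\setminus S\Big|=\big|S-(I\cup\{0\})\big|-|S|\ge|I|.$$
Hall's marriage theorem proves the claim.

Let $t^\sharp$ be the maximum of $\min_{a\in\mathfrak A'}t_{x_a}(a)$ over all families of distinct sites $(x_a)$ in $\Lambda_{N_0}$. Suppose $0\notin\mathcal C$. Let $S$ consist of the sites from which $0$ can be reached inside $\mathcal H(0)$ by steps with $t_x(a)\le t^\sharp$.

By the claim, some step with $t_x(a)\le t^\sharp$ enters $S$ from a site $x\notin S$. Then $x\notin\mathcal H(0)$, so $x\in\mathcal C\cap\Lambda_{N_0}$. Thus
$$R_0\le|\Lambda_{N_0}|\,t^\sharp.$$

Condition on which sites are open. This determines $N_0$. The $\omega_x$ remain independent, with uniformly bounded densities with respect to $Q$. For fixed distinct sites, $\min_at_{x_a}(a)$ has unconditionally the law of $1+KY$. Therefore
$$\mathbb ER_0^d\le C\,\mathbb E\big[|\Lambda_{N_0}|^{d+|\mathfrak A|}\big]\,\mathbb E(1+KY)^d<\infty.\qquad∎$$

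**The limit shape.** Lemma 6 and a union bound over the possible positions of $x^*,y^*$ give
$$\mathbb P(\tau(x^*,y^*)>s)\le Ce^{-cs}\quad\text{for }s\ge C|x-y|.\tag{4}$$
By Kingman's subadditive ergodic theorem, for each $x\in\mathbb Z^d$, $\tau(0^*,(nx)^*)/n$ converges a.s. and in $L^1$ to a constant $\mu(x)$. The function $\mu$ is subadditive and homogeneous over the positive integers, and $\|x\|_\infty/L\le\mu(x)\le C|x|$. It extends to a convex, positively homogeneous, Lipschitz function on $\mathbb R^d$. Set $B=\{\mu\le1\}$.

Fix $\varepsilon>0$. By (4) and Borel–Cantelli, a.s. for all large $y$ and all $z$ with $|z-y|\le\varepsilon|y|$, both $\tau(y^*,z^*)$ and $\tau(z^*,y^*)$ are at most $C\varepsilon|y|$. One can choose such a $z$ of the form $nx$, with $x$ in a finite set depending only on $\varepsilon$. It follows that a.s.
$$\tau(0,y^*)=\mu(y)+o(|y|).$$
By Proposition 5, $T_z=\mu(z)+o(|z|)$ for $z\in\mathcal C$.

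By Lemma 6, $N_y=O(\log|y|)$ a.s. So for large $y\notin\mathcal C$, an ancestral line from $0$ to $y$ must enter $\mathcal H(y)$ from a site $z\in\mathcal C\cap(y+\Lambda_{N_y})$. Consequently, a.s.,
$$\mu(y)-o(|y|)\le T_y\le\mu(y)+R_y+o(|y|).\tag{5}$$
Under (A), the same holds for $\tilde T_y$.

**Parts (a) and (b).** The lower bound in (5) gives the outer inclusion. The field $(R_y)$ is stationary, ergodic and finite. By the ergodic theorem, only $o(n^d)$ sites of $nB$ have $R_y>\varepsilon n/2$. For large $n$, all other sites of $(1-\varepsilon)nB$ lie in $B_n$. This proves (a).

If $\mathbb EY^d<\infty$, Lemma 7 and Borel–Cantelli give $R_y=o(|y|)$, which proves (b). Under (A), both arguments apply to $\tilde B_n$, and hence to $\bar B_n$.

**Part (c).** Let $\bar m$ bound the mean offspring number, and let $Y_y$ be the translate of $Y$ to $y$. The first particle at $y\ne0$ comes from another site, so
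$$P^0_\omega(T_y\le n)\le n\,\bar m^ne^{-Y_y}.$$
The variables $Y_y$, $y\in(2L+1)\mathbb Z^d$, are i.i.d. Since $\mathbb EY^d=\infty$, the second Borel–Cantelli lemma gives, for a.e. $\omega$, a sequence with $Y_{y_j}/|y_j|\to\infty$. Then $T_{y_j}/|y_j|\to\infty$ in $P^0_\omega$-probability, and a.s. along a subsequence.

**Dimension one.** The moment condition and (3) give $\mathbb E\tau(0,\pm1)<\infty$. Apply Kingman's theorem to $\tau(0,\pm n)$, and then Proposition 5. For necessity with $L=1$, repeat the proof of (c) with $Y_y=\log(1/q_{y-1}(1))$ for $y>0$, or its mirror image. ∎

## 4. The cost of a deep trap

From now on, $d\ge2$ and (UE) and (N) hold. Let $\mathcal O=\{x:b(\omega_x)>0\}$. Until it hits $\mathcal O$, the process is a single particle $X$. Define the *depth* of $x$ by
$$D_x=-\log P^x_\omega(X\text{ hits }\mathcal O\text{ before returning to }x),$$
with $D_x=0$ on $\mathcal O$. Let $\mathcal T_H$ be the event
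$$P^0_\omega\big(X\text{ hits }\mathcal O\text{ or leaves }\Lambda_{H^{3/2}}\text{ before returning to }0\big)\le e^{-H}.$$
It depends only on $\omega$ in $\Lambda_{H^{3/2}}$, and it implies $D_0\ge H$.

**Proposition 8.** *There is $\kappa\in(0,\infty)$ such that*
$$\lim_{H\to\infty}H^{-d}\log\mathbb P(D_0\ge H)=\lim_{H\to\infty}H^{-d}\log\mathbb P(\mathcal T_H)=-\kappa.$$

We take a nearly optimal trap of depth $h$ and build from it a trap of depth about $Nh$, at about $N^d$ times the logarithmic cost.

### 4.1 Supersolutions

Call a real function $w$ *good at $x$* if
$$x\notin\mathcal O\quad\text{and}\quad\sum_a\omega_x(a)\,e^{w(x+a)-w(x)}\le1.$$
If $w$ is good at $x$, then so is $\lambda w$ for $\lambda\in[0,1]$, by Jensen's inequality. So is any $w'$ with $w'(x)=w(x)$ and $w'\le w$ on $x+\mathfrak A$.

**Lemma 9.** *Let $\rho\ge1$ be an integer. Suppose that:*

- *$\Lambda_\rho\cap\mathcal O=\emptyset$ and $w\le A'$ on $\Lambda_{\rho+L}$;*
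- *$\{w<A\}\subset\Lambda_{H^{3/2}}$, and $w$ is good on $\{w<A\}\setminus\Lambda_\rho$;*
- *$A-A'-d\rho\log(1/\varepsilon_0)\ge H>0$.*

*Then $\mathcal T_H$ holds.*

*Proof.* The set $\{w\ge A\}$ contains $\mathcal O$ and the complement of $\Lambda_{H^{3/2}}$. Let $f(x)$ be the probability of hitting it before $0$, starting from $x$. Put $\bar f=\max_{\Lambda_\rho}f$ and $\xi=e^{A'-A}$.

Optional stopping for $e^{w(X)}$, stopped on $\Lambda_\rho\cup\{w\ge A\}$, gives $f\le\bar f+\xi$ on $\Lambda_{\rho+L}$. From any site of $\Lambda_\rho$, the walk follows a given shortest path to $0$ with probability at least $\varepsilon_0^{d\rho}$. Otherwise its first deviation lands in $\Lambda_{\rho+L}$. Thus $\bar f\le(1-\varepsilon_0^{d\rho})(\bar f+\xi)$.

The escape probability from $0$ is therefore at most $\bar f+\xi\le\xi\varepsilon_0^{-d\rho}\le e^{-H}$. ∎

Let $\Sigma$ be the support of $Q(\cdot\mid\mathcal G)$, a compact set of probability vectors. Define
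$$F_\sigma(p)=\sum_a\sigma(a)e^{p\cdot a},\qquad \underline F=\min_{\sigma\in\Sigma}F_\sigma,\qquad\mathcal K=\{\underline F\le1\}.$$
The function $\underline F$ is continuous. The set $\mathcal K$ contains $0$ and is compact by (UE).

**Lemma 10.** *For each $\lambda\in(0,1)$ there is $r\in(0,1)$ such that*
$$\Gamma(p):=\{\sigma\in\mathcal G:F_\sigma(\lambda p)\le e^{-r|p|}\}$$
*satisfies $Q(\Gamma(p))\ge r$ whenever $\operatorname{dist}(p,\mathcal K)\le r$.*

*Proof.* By compactness, it suffices to find a suitable $r$ for $p$ near each $p_0\in\mathcal K$.

If $p_0\ne0$, choose $\sigma_0\in\Sigma$ with $F_{\sigma_0}(p_0)\le1$. By (UE), $F_{\sigma_0}$ is strictly convex, so $F_{\sigma_0}(\lambda p_0)<1$. This persists uniformly for $(\sigma,p)$ near $(\sigma_0,p_0)$, and neighbourhoods of $\sigma_0$ in $\mathcal G$ have positive measure.

For $p_0=0$, (N) and compactness of the sphere give $c>0$ such that $Q(\sigma\in\mathcal G:p\cdot\Delta_\sigma\le-c|p|)\ge c$ for all $p$. For such $\sigma$ and small $p$, $F_\sigma(\lambda p)\le1-\lambda c|p|+C|p|^2$. ∎

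We use Lemma 10 through the following immediate implication:
$$\omega_x\in\Gamma(p)\ \text{ and }\ w(x+a)-w(x)\le p\cdot a+r|p|\ \ \forall a\in\mathfrak A\quad\Longrightarrow\quad\lambda w\text{ is good at }x.\tag{6}$$

Define
$$\kappa=-\limsup_{h\to\infty}h^{-d}\log\mathbb P(D_0\ge h).$$
By (UE), $D_0\ge h$ forces $\Lambda_{ch}\cap\mathcal O=\emptyset$. Hence $\kappa>0$.

The function $w(x)=r|x|$ satisfies the inequality in (6), with $p=rx/|x|$, outside a fixed box $\Lambda_\rho$. Require $\omega_x\in\mathcal G$ on $\Lambda_\rho$ and $\omega_x\in\Gamma(rx/|x|)$ on $\Lambda_{CH}\setminus\Lambda_\rho$. Lemma 9 then gives $\mathbb P(\mathcal T_H)\ge e^{-C'H^d}$ for large $H$. Hence $\kappa<\infty$. This is the radial trap of [CP1].

It remains to prove
$$\liminf_{H\to\infty} H^{-d}\log\mathbb P(\mathcal T_H)\ge-\kappa.\tag{7}$$

Fix $\varepsilon\in(0,1/5)$, put $\lambda=1-\varepsilon$, and take $r$ from Lemma 10. We will choose, in this order, a small $\alpha>0$, a large integer $\ell$, and a large integer $N$. In the rest of Section 4, the constants $c,C,C_0,C_1$ depend only on $d,\mathfrak A,\varepsilon_0$.

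### 4.2 The profile of a nearly optimal trap

On $\{D_0\ge h\}$, let $f(x)$ be the probability of hitting $\mathcal O$ before $0$ from $x$, with $f(0)=0$. Set $u_0=\log(1+e^hf)$.

Then $u_0(0)=0$, and $u_0$ is good outside $\mathcal O\cup\{0\}$. On $\mathcal O$ it takes its maximum value, which exceeds $h$. Also $\sum_a\omega_0(a)e^{u_0(a)}\le2$. By (UE), the values of $u_0$ at neighbouring sites therefore differ by at most $\log(2/\varepsilon_0)$.

Let $S$ be the component of $0$ in $\{u_0<\lambda h\}$, with adjacency at sup-distance at most $L$. Put $u=u_0$ on $S$ and $u=\lambda h$ elsewhere. On $S+\Lambda_L$ we have $u=u_0\wedge\lambda h$. So $u$ obeys the same increment bound and is good on $S\setminus\{0\}$.

The set $S$ is at distance at least $c\varepsilon h$ from $\mathcal O$. Partition the lattice into cubes of side $\lfloor c'\varepsilon h\rfloor$, with $c'$ small. If $S\not\subset\Lambda_{Mh}$, there is a self-avoiding $*$-path of $M$ cubes, starting at the cube of the origin, that all miss $\mathcal O$. For a sufficiently large integer $M=M(\varepsilon)$ and large $h$, this has probability at most
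$$\big(3^dQ(\mathcal G)^{\lfloor c'\varepsilon h\rfloor^d}\big)^M\le e^{-(\kappa+1)h^d}.$$

Extend $u$ to $\mathbb R^d$ by multilinear interpolation. It is $C_0$-Lipschitz for some $C_0\ge1$. When $S\subset\Lambda_{Mh}$, the function $u(h\,\cdot)/h$ belongs to the set of $C_0$-Lipschitz functions equal to $\lambda$ outside $[-M-1,M+1]^d$. This set is compact in the sup norm.

Hence it contains a deterministic $V$ such that, for every $\zeta>0$, the events
$$\mathcal E_h(\zeta)=\{D_0\ge h,\ S\subset\Lambda_{Mh},\ \|u(h\,\cdot)/h-V\|_\infty\le\zeta\}$$
satisfy $\limsup_hh^{-d}\log\mathbb P(\mathcal E_h(\zeta))=-\kappa$. Otherwise a finite cover would contradict the definition of $\kappa$.

Now fix a small $\alpha$. Call a cube $si+[0,s)^d$, $i\in\mathbb Z^d$, *flat* if, on the concentric cube of side $3s$, $V$ is within $\alpha^8s$ of an affine function whose gradient has norm at most $C_0$. By Rademacher's theorem, $V$ is differentiable a.e. So there is $s_0\le\alpha$ such that for every $s\le s_0$ the non-flat cubes have total volume at most $\alpha$.

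Put $\zeta=\alpha^8s_0/2$. Choose an arbitrarily large $h$ with $\mathbb P(\mathcal E_h(\zeta))\ge e^{-(\kappa+\alpha)h^d}$, and set
$$\ell=\lfloor s_0h\rfloor\le\alpha h,\qquad A=(1-3\varepsilon)h.$$
Let $\mathcal J$ consist of the dilates by $h$ of those flat cubes of side $\ell/h$ that do not contain $0$ and on which $V\le1-2\varepsilon$. For $J\in\mathcal J$, let $p_J$ be the associated gradient. On $\mathcal E_h(\zeta)$:

**(F1)** On $J+[-\ell,\ell]^d$, $u$ is within $2\alpha^8\ell$ of an affine function with gradient $p_J$. Moreover, $u$ is good at all sites of $J$.

**(F2)** The points within distance $\ell$ of $\{u\le A\}$ are covered by $\mathcal J$, except for a set of volume at most $2\alpha h^d$.

For (F2), note that $V(\cdot/h)\le1-3\varepsilon+C\alpha$ on the cube containing such a point. So that cube is in $\mathcal J$ unless it is non-flat or contains $0$.

Let $E_J$ be the event that some function on the sites of $J+[-L,L]^d$ is good at all sites of $J$ and is within $2\alpha^8\ell$ of an affine function with gradient $p_J$. This event depends only on $\omega$ in $J$. By (F1) and independence,
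$$\prod_{J\in\mathcal J}\mathbb P(E_J)\ge e^{-(\kappa+\alpha)h^d}.\tag{8}$$

Fix one environment in $\mathcal E_h(\zeta)$ whose non-branching laws all lie in $\Sigma$. **From now on, $u$ and $S$ are the deterministic objects given by this environment.**

### 4.3 An envelope without critical points

Every $z\in S$ can be joined to $0$ by a path with steps in $\mathfrak A$ along which $u$ does not increase. Indeed, suppose not. Among the exceptional sites with least $u$, take one, $z$, with largest first coordinate. Then $u(z+a)\ge u(z)$ for all $a\in\mathfrak A$. Goodness forces $u(z+e_1)=u(z)$, so $z+e_1$ is also exceptional, a contradiction.

Let $n(z)$ be the least length of such a path, and let $z'$ be the next site on a shortest one. Put $0'=0$. With $L'=L\sqrt d$ and $\delta=\ell/(10C_0)$, define for $x\in\mathbb R^d$
$$\phi^0_z(x)=u(z)+\frac{(|x-z|-L')_+^2}{2\delta}\qquad(z\in\mathbb Z^d),$$
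$$\phi_z(x)=\phi_z^0(x)+\iota\big(|x-z'|^2+2L'^2n(z)\big)\qquad(z\in S).$$
Choose $\iota>0$ so small that all the added terms and their gradients have size at most $1/\ell$ on the bounded set $\bigcup_{z\in S}\{\phi^0_z\le A\}$. Each $\phi_z$ is $C^1$ and strongly convex. Put
$$U=\min_{z\in S}\phi_z,\qquad\Omega=\{x:U(x)\le A,\ \|x\|_\infty\ge\ell\}.$$
The set $\Omega$ is compact. Its boundary is null, since it lies in finitely many boundaries of convex sets. Say that $z$ is *active at $x$* if $\phi_z(x)=U(x)$.

**Lemma 11.** *For large $\ell$ there is $g_0>0$ such that the following holds. If $x\in\Omega$, $z$ is active at $x$, and $g=\nabla\phi_z(x)$, then:*

*(i) $|x-z|\le0.3\,\ell$;*

*(ii) $|g|\ge g_0$;*

*(iii) $\operatorname{dist}(g,\mathcal K)\le r/2$;*

*(iv) $|g-p_J|\le C\alpha^4$ if $x\in J\in\mathcal J$.*

*Proof.* We have
$$\phi^0_z(x)\le\phi^0_y(x)+1\quad\text{for all }y\in\mathbb Z^d.\tag{9}$$
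For $y\in S$ this follows from activity. For $y\notin S$ it follows from $u(y)>A$.

(i) Take $y$ nearest to $x$ in (9). Then $(|x-z|-L')_+^2\le2\delta\,(C_0|x-z|+C)$. For large $\ell$, this gives $|x-z|\le3C_0\delta=0.3\ell$.

(ii) By (i), $z\ne0$. The only critical point of $\phi_z$ is $z'$, because $|z'-z|\le L'$. But
$$\phi_{z'}(z')\le u(z)+\iota L'^2(2n(z)-1)<\phi_z(z'),$$
so $z$ is not active at $z'$. Thus $g\ne0$. The set of active pairs $(x,z)\in\Omega\times S$ is compact, which gives $g_0$.

For the remaining parts, put $p=(x-z)/\delta$. Then $|p|\le3C_0$ and $|g-p|\le C/\ell$. When $|x-y|\le\ell$, $\phi^0_y(x)$ is within $C$ of $u(y)+|x-y|^2/(2\delta)$. Expanding the square in (9) gives
$$u(y)-u(z)\ge p\cdot(y-z)-\frac{|y-z|^2}{2\delta}-C\qquad(y\in\mathbb Z^d,\ |y-z|\le\ell/2).\tag{10}$$

(iii) Run the walk from $z$ for $j=\lfloor\sqrt\ell\rfloor$ steps in the fixed environment. It stays in $S\setminus\{0\}$, since $u(z)\le A$ and $|z|\ge0.7\ell$. Goodness and (10) give
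$$1\ge E^z e^{u(X_j)-u(z)}\ge e^{-C}E^ze^{p\cdot(X_j-z)}\ge e^{-C}\underline F(p)^j.$$
So $\underline F(p)\le e^{C/j}$. Since $p$ is bounded and $\underline F$ is continuous, (iii) follows for large $\ell$.

(iv) In (10), take $y$ nearest to $z+\delta(p-p_J)$. This is allowed because $\delta|p-p_J|\le0.4\ell$. Using (F1), we obtain $\delta|p-p_J|^2/2\le4\alpha^8\ell+C$, which gives (iv). ∎

By strong convexity, $\nabla\phi_z$ has a Lipschitz inverse. Since $d\ge2$, the preimage of the coordinate axes under $\nabla\phi_z$ is null. So we can choose $\nu\in(0,1)$ such that the open set
$$G_\nu=\{x:\nabla\phi_z(x)\text{ is at distance}>\nu\text{ from every coordinate axis, for all }z\in S\}$$
covers $\Omega$ up to volume $\alpha h^d$.

### 4.4 Dilation and gluing

Let $N\to\infty$ with everything above fixed. Put $U_N(x)=NU(x/N)$.

**Tiles.** Call $J\in\mathcal J$ *steep* if $|p_J|\ge\alpha^2$, and *shallow* otherwise. Put $m=\ell$ in the steep case and $m=\lceil\ell/\nu\rceil$ in the shallow case. A *tile* of $J$ is a cube $I=x_I+[0,m)^d$, with $x_I\in m\mathbb Z^d$, such that
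$$I^+:=I+[-L,L]^d\subset N(J\cap\Omega\cap G_\nu).$$
Write $m_I$ for its side. Distinct tiles are disjoint.

For a steep tile, let $E_I$ be the translate of $E_J$ to $I$. For a shallow tile, let $E_I=\{I\cap\mathcal O=\emptyset\}$. Since $\mathbb P(E_J)\le Q(\mathcal G)^{\ell^d}$, in both cases the product of $\mathbb P(E_I)$ over the tiles of $J$ is at least $\mathbb P(E_J)^{N^d}$. By (8),
$$\mathbb P\Big(\bigcap_IE_I\Big)\ge e^{-(\kappa+\alpha)(Nh)^d}.\tag{11}$$

The gradient of $U$ is a.e. an active gradient. By Lemma 11(iv), $U_N(x)-p_J\cdot x$ is therefore $C\alpha^4$-Lipschitz on $I^+$. So on $E_I$ there is a function $\psi_I$, good at all sites of $I$, with
$$0\le\psi_I-U_N\le a_I\ \text{ on the sites of }I^+,\qquad a_I=\begin{cases}C_1\alpha^4m_I&\text{(steep)},\\ C_1\alpha^2m_I&\text{(shallow)}.\end{cases}\tag{12}$$
In the steep case, add a constant to the function supplied by $E_I$. In the shallow case, take the constant function $\sup_{I^+}U_N$.

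**Bumps.** Fix a smooth $\chi:\mathbb R\to[0,1]$, supported in $[\alpha,1-\alpha]$ and equal to $1$ on $[2\alpha,1-2\alpha]$, with $|\chi'|\le C/\alpha$ and $|\chi''|\le C/\alpha^2$. Define the deterministic functions
$$\beta_I(x)=a_I\min_{1\le i\le d}\chi\Big(\frac{(x-x_I)\cdot e_i}{m_I}\Big),\qquad W=U_N+\sum_I\beta_I.$$

We claim that for large $N$, each site $x\in N\Omega$ has a vector $p(x)$ with
$$\operatorname{dist}(p(x),\mathcal K)\le r,\qquad W(x+a)-W(x)\le p(x)\cdot a+r|p(x)|\quad\forall a\in\mathfrak A.\tag{13}$$

Choose $z$ active at $x/N$, and put $g=\nabla\phi_z(x/N)$. Since $U\le\phi_z$ with equality at $x/N$,
$$U_N(x+a)-U_N(x)\le g\cdot a+o(1),$$
uniformly as $N\to\infty$. If all bumps vanish on $x+\Lambda_L$, take $p(x)=g$ and use Lemma 11(ii) and (iii).

Otherwise $x+\Lambda_L$ lies in one tile $I$, because $\alpha\ell$ is large. Choose $i$ attaining the minimum in $\beta_I(x)$, and set
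$$p(x)=g+\frac{a_I}{m_I}\,\chi'\Big(\frac{(x-x_I)\cdot e_i}{m_I}\Big)e_i.$$
Taylor's formula gives
$$W(x+a)-W(x)\le p(x)\cdot a+\frac{Ca_I}{(\alpha m_I)^2}+o(1).$$

- In a steep tile, $|p(x)-g|\le C\alpha^3$, so $|p(x)|\ge\alpha^2/2$ by Lemma 11(iv). The error is at most $C\alpha^2/\ell+o(1)$.
- In a shallow tile, $|p(x)-g|\le C\alpha$. Also $|p(x)|\ge\nu$, since $x/N\in G_\nu$ and $p(x)-g$ lies on a coordinate axis. The error is at most $C\nu/\ell+o(1)$.

With $C\alpha\le r/2$ and $C/\ell\le r/4$, this proves (13).

**Gluing.** The *core* of $I$ is the set where $\beta_I=a_I$. Let $\mathcal Z$ be the set of sites of $N\Omega\cup\Lambda_{N\ell}$ lying in no core.

By Lemma 11(i), $\Omega\subset[-(M+1)h,(M+1)h]^d$. By Lemma 11(i), (F2) and the choice of $\nu$, the tiles cover all but $(3\alpha+o(1))(Nh)^d$ sites of $N\Omega$. A core misses at most a fraction $C\alpha$ of its tile. Also $\ell\le\alpha h$. Hence
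$$|\mathcal Z|\le CM^d\alpha\,(Nh)^d.\tag{14}$$

Let $\omega,\omega'$ be independent environments. Suppose that $\omega\in\bigcap_IE_I$, that $\omega'_x\in\Gamma(p(x))$ on $\mathcal Z\cap N\Omega$, and that $\omega'_x\in\Gamma(0)=\mathcal G$ on the rest of $\mathcal Z$. By (11), (13) and Lemma 10, this event has probability at least $r^{|\mathcal Z|}e^{-(\kappa+\alpha)(Nh)^d}$.

Define $w=\min(W,\psi_I)$ on each tile $I$, and $w=W$ elsewhere. Then $U_N\le w\le W$. Moreover, $w\le\psi_I$ on all of $I^+$, by (12) and because every bump vanishes on $I^+\setminus I$.

Call $x$ *retained* if it lies in a tile $I$ and $w(x)=\psi_I(x)$. By (12), all core sites are retained. Form a new environment by replacing $\omega_x$ with $\omega'_x$ at the sites of $\mathcal Z$ that are not retained.

In this environment, $\lambda w$ is good at every site of $N\Omega$. At a retained site, this follows from the goodness of $\psi_I$ and from $w\le\psi_I$. At any other site, $w(x)=W(x)$ and $w\le W$, so (13) and (6) apply. The box $\Lambda_{N\ell}$ contains no branching site.

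Since $U\le\phi_0\le C\ell$ on $[-2\ell,2\ell]^d$, we have $w\le CN\ell$ on $\Lambda_{N\ell+L}$ for large $N$. Also $\{w<NA\}\subset N\Omega\cup\Lambda_{N\ell}$. For small $\alpha$,
$$\lambda NA-CN\ell\ge(1-5\varepsilon)Nh.$$
Given a large $H$, take $N=\lceil H/((1-5\varepsilon)h)\rceil$. Lemma 9, applied to $\lambda w$ with $\rho=N\ell$ and upper level $\lambda NA$, shows that the new environment lies in $\mathcal T_H$.

For each *fixed* subset of $\mathcal Z$, replacing $\omega$ by $\omega'$ on that subset gives an environment with law $\mathbb P$. A union bound over subsets yields
$$2^{|\mathcal Z|}\,\mathbb P(\mathcal T_H)\ge r^{|\mathcal Z|}e^{-(\kappa+\alpha)(Nh)^d}.$$
By (14),
$$\liminf_{H\to\infty}H^{-d}\log\mathbb P(\mathcal T_H)\ge-\frac{\kappa+\alpha+CM^d\alpha\log(2/r)}{(1-5\varepsilon)^d}.$$
Neither $M$ nor $r$ depends on $\alpha$. Let $\alpha\to0$ and then $\varepsilon\to0$. This proves (7), and with it Proposition 8. ∎

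## 5. Proof of Theorem 2

Fix $y\ne0$ and a small $\varepsilon>0$. Put $h_n=(d\kappa^{-1}\log n)^{1/d}$.

### 5.1 Upper bounds

Partition $\mathbb Z^d$ into cubes of a large fixed side $\ell_0\ge L$. Call $\omega$ *$n$-regular* if:

- every site of $\Lambda_{Ln}$ is within $\ell^1$-distance $\log^2n$ of a seed;
- every $*$-connected set of $j\ge\log^{d+1}n$ cubes that meets $\Lambda_{Ln}$ contains at least $j/2$ cubes meeting $\mathcal O$.

Seeds are finitely dependent, so the first condition fails with probability at most $Cn^de^{-c\log^{2d}n}$. The second fails with probability at most $Cn^d\sum_{j\ge\log^{d+1}n}C^jQ(\mathcal G)^{\ell_0^dj/2}$. Hence, for large $n$,
$$\mathbb P(\omega\text{ is not }n\text{-regular})\le e^{-c\log^{d+1}n}.\tag{15}$$

**Lemma 12.** *Let $n$ be large. If $\omega$ is $n$-regular and $\max_{\Lambda_{2Ln}}D_x\le h\le(1-\varepsilon)\log n$, then*
$$P^0_\omega(T_y>n)\le\exp\Big(C\log^2n-\frac{c\,ne^{-h}}{\log^{d+1}n}\Big).$$

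*Proof.* Start one particle at $x\in\Lambda_{Ln}$, and let $\varsigma$ be its hitting time of $\mathcal O$. Whenever it enters a cube meeting $\mathcal O$, it hits $\mathcal O$ before leaving that cube with probability at least $\varepsilon_0^{d\ell_0}$. The expected number of such cubes visited before $\varsigma$ is thus bounded. By regularity, the expected number of distinct sites visited before $\varsigma$ is at most $C\log^{d+1}n$.

Once a site of $\Lambda_{2Ln}$ is reached, it receives on average at most $e^h$ visits before $\varsigma$. So $E^x_\omega[\varsigma\wedge n]\le t/2$, where $t=\lceil Ce^h\log^{d+1}n\rceil\le n$. By Markov's inequality and (G), the particle has at least two descendants at time $t$ with probability at least $b_0/2$.

Let $Z_m$ be the total population of the process started from $0$. If a fraction $s$ of the particles at time $m$ have at least two descendants at time $m+t$, then $Z_m/Z_{m+t}\le1/(1+s)\le1-s/2$. Therefore
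$$E^0_\omega[1/Z_m]\le(1-b_0/4)^{\lfloor m/t\rfloor}\qquad(m\le n).$$

Take $m=\lfloor c_1n\rfloor$, with $c_1>0$ small. A particle present at time $m$ sends a descendant to a nearby seed within $\log^2n$ steps with probability at least $\varepsilon_0^{\log^2n}$. With $j=\lfloor n/(2k)\rfloor$, Lemma 3 then gives at least $\gamma^j/2$ descendants at that seed $jk$ steps later, with probability at least $\theta$.

Each of these independently sends a descendant to $y$ within $2dLc_1n$ further steps with probability at least $\varepsilon_0^{2dLc_1n}$. Choose $c_1$ so that the total time is at most $n$ and $\gamma^j\varepsilon_0^{2dLc_1n}\to\infty$.

Thus each particle at time $m$ independently has a descendant reaching $y$ by time $n$ with probability at least $\pi=\frac\theta2\varepsilon_0^{\log^2n}$. Finally,
$$P^0_\omega(T_y>n)\le E^0_\omega(1-\pi)^{Z_m}\le\pi^{-1}E^0_\omega[1/Z_m].\qquad∎$$

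*Annealed bound.* Take $h=(1-\varepsilon)\log n$. Since $d\ge2$, Proposition 8 and a union bound give
$$\mathbb P\big(\max_{\Lambda_{2Ln}}D_x>h\big)\le\exp\{-(\kappa(1-\varepsilon)^d-o(1))\log^dn\}.$$
The contributions from (15) and Lemma 12 are smaller. Let $\varepsilon\to0$.

*Quenched bound.* By Proposition 8,
$$\sum_{x\ne0}\mathbb P\big(D_x>(1+\varepsilon)h_{|x|}\big)<\infty.$$
Each $D_x$ is finite. So a.s., for all large $n$, $\max_{\Lambda_{2Ln}}D_x\le(1+2\varepsilon)h_n$, and by (15) $\omega$ is $n$-regular. Lemma 12 gives
$$P^0_\omega(T_y>n)\le\exp\big(-ne^{-(1+3\varepsilon)h_n}\big)\quad\text{for all large }n.$$

### 5.2 Lower bounds

Suppose the translate of $\mathcal T_H$ to $z$ holds, with $H\ge1$ and $y\notin z+\Lambda_{H^{3/2}}$. A particle at $z$ then completes $n$ excursions from $z$, without branching or visiting $y$, with probability at least
$$(1-e^{-H})^n\ge\exp(-2ne^{-H}).\tag{16}$$

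*Annealed bound.* Take $H=\log n$ and $z=\lceil2H^{3/2}\rceil e_1$. Fix a nearest-neighbour path from $0$ to $z$, of length at most $CH^{3/2}$, that avoids $y$.

Replacing a branching law by a non-branching one can only decrease the escape probability in the definition of the trap event. Resampling the branching sites on the path from $Q(\cdot\mid\mathcal G)$ produces the law $\mathbb P$ conditioned on the path missing $\mathcal O$. So this conditioning does not decrease the probability of the trap at $z$. By (UE) and (16),
$$\mathbf P(T_y>n)\ge e^{-2}\big(\varepsilon_0Q(\mathcal G)\big)^{CH^{3/2}}\mathbb P(\mathcal T_H)=\exp\{-(\kappa+o(1))\log^dn\}.$$

*Quenched bound.* Take $H=(1-\varepsilon)h_n$, so that $\mathbb P(\mathcal T_H)=n^{-d(1-\varepsilon)^d+o(1)}$. The box $\Lambda_{n^{1-\varepsilon}}$ contains $n^{d(1-\varepsilon)-o(1)}$ disjoint translates of $\Lambda_{H^{3/2}}$ that avoid $y$. Since $(1-\varepsilon)^d<1-\varepsilon$, independence and Borel–Cantelli show that a.s., for all large $n$, one of them carries the trap event.

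By (S), the initial particle reaches its centre, without branching or visiting $y$, with probability at least $\exp(-Cn^{1-\varepsilon})$. By (16),
$$P^0_\omega(T_y>n)\ge\exp\big(-Cn^{1-\varepsilon}-2ne^{-(1-\varepsilon)h_n}\big)\ge\exp\big(-ne^{-(1-2\varepsilon)h_n}\big)$$
for all large $n$. Letting $\varepsilon\to0$ along a sequence completes the proof. ∎
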